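\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1in,vmargin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\eu}{\mathbf{e}_1}
\newcommand{\ev}{\mathbf{e}_2}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dvol}{\,\mathrm{d}\textup{Vol}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

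\begin{document}

\title{The optimal shape of a strongly ordered nematic shell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize the sum of the bending energy and of the three-constant surface Frank energy of Napoli and Vergori, over all closed oriented surfaces immersed in $\R^3$ and all tangent directors. No symmetry is assumed. We prove that: i) if the bend modulus $K_3$ is large compared with the bending rigidity $\kappa$, the minimum equals $4\pi^2\sqrt{\kappa(\kappa+K_3)}$, and it is attained only by the torus of revolution with circular section and aspect ratio $\sqrt{2+K_3/\kappa}$, with the director along the parallels; ii) the underlying sharp inequality holds in every codimension, with a stability estimate; iii) the conclusion fails when the order is weak, and it fails for the classical intrinsic energy.
\end{abstract}

\tableofcontents

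\section{Introduction}

A \emph{nematic shell} is a layer of liquid crystal so thin that it can be identified with a surface $\Sigma\subset\R^3$ carrying a unit tangent field $\n$, the \emph{director}. If the layer coats a solid particle, the surface is given. If the layer is a free membrane, the surface is an unknown as well, and the basic question is which shape the orientational order selects.

This question goes back to Lubensky and Prost \cite{LP}. They observed that order favours tori, which need no defects, and that the best torus of revolution becomes thinner as the order stiffens (see also \cite{Evans} and the review \cite{BG}). These predictions come from comparing trial shapes. Equilibrium equations for free nematic membranes were derived in \cite{NV10}.

We use the surface energy of Napoli and Vergori \cite{NV12L,NV12E},
\begin{equation}\label{eq:W}
W(\n):=\frac12\int_\Sigma K_1(\Div\n)^2+K_2(\n\cdot\curl\n)^2+K_3|\n\times\curl\n|^2\dvol ,
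\end{equation}
where $K_1,K_2,K_3>0$ are the splay, twist and bend moduli. Its analysis on a rigid surface was begun by Segatti, Snarski and Veneroni \cite{SSV}. They proved that the only closed oriented surfaces carrying a director of finite energy are tori. They also showed, for equal moduli, that the field along the parallels of a sufficiently thin round torus is a local minimizer. Later rigorous work concerns defects on rigid surfaces \cite{CS,IJ}, or free films with boundary under the assumption that both the film and the director are axisymmetric \cite{BLLM1,BLLM2}.

Here the surface is closed and free. Its energy is
\begin{equation}\label{eq:E}
E(\Sigma,\n):=\frac\kappa2\int_\Sigma(c_1+c_2)^2\dvol+W(\n),
\end{equation}
where $c_1,c_2$ are the principal curvatures and $\kappa>0$ is the bending rigidity. Since $E$ is invariant under dilations, an area constraint would have no effect. The enclosed volume is left free. Without the term $W$, minimizing $E$ among tori is Willmore's problem, solved by Marques and Neves \cite{MN}. To our knowledge no global minimizer has been identified in the presence of $W$. The paper deals with
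\begin{itemize}
\item[(a)] the exact ground state of \eqref{eq:E} when the order is strong,
\item[(b)] a sharp inequality for tori in every codimension, from which (a) follows,
\item[(c)] the role played by the strength of the order and by the extrinsic terms in \eqref{eq:W}.
\end{itemize}

\medskip
\noindent\textbf{(a) The ground state.}
Theorem \ref{th:main} states that, if $K_3/\kappa$ exceeds a threshold depending only on the ratios of the Frank moduli, then
\begin{equation}\label{eq:intro}
E(\Sigma,\n)\ \ge\ 4\pi^2\sqrt{\kappa(\kappa+K_3)}
\end{equation}
for every closed oriented immersed surface and every director. Equality holds only for the torus of revolution with circular section and radii
\[
\frac Rr=\sqrt{2+\frac{K_3}{\kappa}},
\]
with $\n$ tangent to the parallels. These formulas are exact, not asymptotic. Thus the configuration that was singled out in \cite{SSV} on a prescribed torus is the unique ground state among all shapes. Setting $K_3=0$ in the two formulas gives the energy and the aspect ratio of the Clifford torus.

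\medskip
\noindent\textbf{(b) A sharp inequality in every codimension.}
In Theorem \ref{th:ineq} we prove \eqref{eq:intro} for tori in $\R^m$, for any $m\ge3$, with all the equality cases and a stability estimate. One consequence is an optimal lower bound for the Willmore energy of a torus in terms of the Dirichlet energy of any director on it, provided the latter is small (Corollary \ref{cor:willmore}).

The closest earlier result is due to Mondino and Rivi\`ere \cite{MR}. They found the sharp lower bound for the Dirichlet energy of a full tangent frame on a torus; it is attained by the flat Clifford torus in $\R^4$, and never in $\R^3$. We borrow from them the idea of applying Fenchel's theorem to the lines of a conformal parametrization. For axisymmetric configurations our problem reduces to one for elastic curves in the hyperbolic plane, the setting of Langer and Singer \cite{LS}.

Two obstacles stand between these ideas and \eqref{eq:intro}. First, the two terms of $E$ cannot be minimized separately: thin round tori are unstable for the bending energy, even at fixed conformal type \cite{KL}. Second, the optimal torus is not flat, so Fenchel's theorem is not sharp on its meridians and cannot give the exact value. We replace it by a new inequality for parametrized closed curves (Lemma \ref{le:curve}), which is an equality on the meridians of every thin round torus. Its error term is quadratic in the distance of $\n$ from a uniformly rotating field, and this is exactly the quantity that the Frank energy controls.

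\medskip
\noindent\textbf{(c) Weak order and intrinsic energy.}
Some threshold is necessary: for equal moduli $K$, inequality \eqref{eq:intro} is false when $0<K/\kappa<\sqrt{3/2}-1$, although it always holds with $8\pi$ in place of $4\pi^2$ (Proposition \ref{pr:weak}). Our threshold comes from a compactness argument and is not explicit, and we do not determine the minimizer below it. The extrinsic terms in \eqref{eq:W} are also necessary. For the intrinsic energy used in \cite{LP}, strong order does \emph{not} select round tori, since flattened bands do better (Proposition \ref{pr:intr}).

\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up conformal coordinates on a torus. The energies and the two theorems are stated in Section \ref{sec:energy}. Section \ref{sec:curves} contains the inequality for closed curves. The theorems are proved in Section \ref{sec:min}. Section \ref{sec:compare} treats weak order and the intrinsic energy. Appendix A collects the computations on tori of revolution.

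\section{Geometric preliminaries}\label{sec:prelim}

Let $m\ge3$, and let $\Sigma$ be a closed, connected, oriented surface with a smooth immersion $X:\Sigma\to\R^m$. We denote by $\B$ its second fundamental form. A \emph{director} is a unit tangent field $\n$ of class $H^1$. We write $\tb$ for the unit tangent field orthogonal to $\n$, and $\nabla_\n\n$, $\nabla_\tb\n$ for the directional derivatives of the $\R^m$-valued map $\n$. Thus $|\nabla_s\n|^2=|\nabla_\n\n|^2+|\nabla_\tb\n|^2$, where $\nabla_s$ is the surface gradient. The tangential part of $\nabla_s\n$ is the covariant derivative $D\n$.

By \cite[Theorem 1]{SSV}, whose proof is intrinsic, a director exists only if $\Sigma$ is a torus. We assume this from now on. The Gauss--Bonnet theorem then gives $\int_\Sigma|\B|^2=\int_\Sigma|\operatorname{tr}\B|^2$.

\medskip
\noindent\textbf{Conformal coordinates.}
By uniformization, $\Sigma=\R^2/\Gamma$, where $X$ is conformal and the lattice $\Gamma$ is generated by $(2\pi,0)$ and $(x_0,2\pi\tau)$. We take $(2\pi,0)$ to be a shortest vector of $\Gamma$, so that $\tau\ge\sqrt3/2$. The closed curves $x\mapsto X(x,y)$ are called \emph{meridians}. We integrate over $Q:=(0,2\pi)\times(0,2\pi\tau)$ with respect to $\dd x\dd y$. The symbol $\nabla$ denotes the flat gradient, and $\|\cdot\|$ is the norm of $L^2(Q)$.

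Write $X_x=e^\lambda\eu$ and $X_y=e^\lambda\ev$, with $\eu,\ev$ orthonormal. Since $X_{xy}=X_{yx}$, there are normal fields $L,M,P$ such that
\begin{equation}\label{eq:frame}
\partial_x\eu=-\lambda_y\ev+L,\quad \partial_y\eu=\lambda_x\ev+M,\quad
\partial_x\ev=\lambda_y\eu+M,\quad \partial_y\ev=-\lambda_x\eu+P,
\end{equation}
and
\begin{equation}\label{eq:B}
\int_\Sigma|\B|^2\dvol=\int_Q|L|^2+2|M|^2+|P|^2 .
\end{equation}
The periodicity of $X$ gives the closure conditions
\begin{equation}\label{eq:closure}
\int_0^{2\pi}e^\lambda\eu\dd x=0\quad\text{for every }y,\qquad \int_Qe^\lambda\ev=0 .
\end{equation}

We describe the director by its deviation $\psi$ from $\ev$:
\[
\n=\sin\psi\,\eu+\cos\psi\,\ev,\qquad \tb=\cos\psi\,\eu-\sin\psi\,\ev .
\]
The angle $\psi$ may be multivalued. However, $\sin\psi$ and $\cos\psi$ belong to $H^1(\R^2/\Gamma)$, and $\nabla\psi$ is a well-defined curl-free field in $L^2$. Set
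\[
a_1:=\psi_x+\lambda_y,\qquad a_2:=\psi_y-\lambda_x .
\]
By \eqref{eq:frame},
\begin{equation}\label{eq:dn}
\begin{gathered}
\n_x=a_1\tb+\sin\psi\,L+\cos\psi\,M,\qquad \n_y=a_2\tb+\sin\psi\,M+\cos\psi\,P,\\
\tb_y=-a_2\n+\cos\psi\,M-\sin\psi\,P .
\end{gathered}
\end{equation}

\begin{lemma}\label{le:basic}
Every director satisfies
\begin{gather}
\|\nabla\psi\|^2=\int_Qa_1\psi_x+a_2\psi_y,\qquad
\|\nabla\psi\|^2+\|\nabla\lambda\|^2=\|a_1\|^2+\|a_2\|^2\le\|\nabla\n\|^2,\label{eq:hodge}\\
\|\sin\psi\|\le2\pi\big(\|\n_x\|+\|\psi_x\|\big).\label{eq:sin}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nabla\psi$ is curl-free and $\lambda$ is periodic, $\int_Q\psi_x\lambda_y-\psi_y\lambda_x=0$. Together with \eqref{eq:dn}, this gives \eqref{eq:hodge}. On almost every meridian, \eqref{eq:closure} and the identity $\sin\psi=\n\cdot\eu$ yield
\[
\int_0^{2\pi}e^\lambda\sin\psi\dd x=\int_0^{2\pi}e^\lambda\eu\cdot\big(\n-\n(0,y)\big)\dd x .
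\]
So the mean of $\sin\psi$ with weight $e^\lambda$ is at most $\int|\n_x|\dd x$ in absolute value. The oscillation of $\sin\psi$ is at most $\int|\psi_x|\dd x$. Hence $\sup_x|\sin\psi|\le\int(|\n_x|+|\psi_x|)\dd x$, and \eqref{eq:sin} follows from the Cauchy--Schwarz inequality.
\end{proof}

\medskip
\noindent\textbf{Fenchel's theorem.}
Let $\Sph^1:=\R/2\pi\Z$. By a \emph{great circle} we mean a map $x\mapsto\cos x\,\ab+\sin x\,\bb$ with $\ab,\bb\in\R^m$ orthonormal. A closed curve in $\R^m$ has total curvature at least $2\pi$, with equality only for convex plane curves (see \cite{Milnor}). Combined with the Cauchy--Schwarz inequality, this says that for $T\in H^1(\Sph^1;\Sph^{m-1})$ and $\lambda\in H^1(\Sph^1)$
\begin{equation}\label{eq:fenchel}
\int_{\Sph^1}e^\lambda T=0\quad\Longrightarrow\quad\int_{\Sph^1}|T'|^2\ge2\pi,
\end{equation}
with equality only if $T$ is a great circle.

\medskip
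\noindent\textbf{Rings.}
A \emph{ring} is a torus congruent to $\{(\rho\cos\phi,\rho\sin\phi,z)\}\subset\R^2\times\R^{m-2}$, where $(\rho,z)$ runs once over a round circle in the half-space $\{\rho>0\}$. Its \emph{parallels} are the circles on which $(\rho,z)$ is constant. Its \emph{modulus} is $\tau:=2\pi/\oint\rho^{-1}\dd\ell$, where $\ell$ is the arclength of the profile. In $\R^3$, rings are the tori of revolution with circular section, and $\tau=\sqrt{R^2/r^2-1}$. If $\n$ is tangent to the parallels of a ring, then (see Appendix A)
\begin{equation}\label{eq:ring}
\int_\Sigma|\B|^2\dvol=4\pi^2\Big(\tau+\frac1\tau\Big),\qquad
\int_\Sigma|\nabla_\n\n|^2\dvol=\frac{4\pi^2}\tau,\qquad\nabla_\tb\n=0 .
\end{equation}

\section{Energies and main results}\label{sec:energy}

In $\R^3$, the expressions of $\Div\n$ and $\curl\n$ in the Darboux frame (see \cite[Section 2]{SSV}) give
\[
|\n\times\curl\n|^2=|\nabla_\n\n|^2,\qquad(\Div\n)^2+(\n\cdot\curl\n)^2=|\nabla_\tb\n|^2 .
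\]
We therefore introduce, for $k>0$, $0<\mu\le1$ and any $m\ge3$,
\[
F(\n):=\int_\Sigma|\nabla_\n\n|^2+\mu|\nabla_\tb\n|^2\dvol,\qquad
\cE_k(\Sigma,\n):=\int_\Sigma|\B|^2\dvol+kF(\n).
\]
With $k=K_3/\kappa$ and $\mu=\min\{K_1,K_2,K_3\}/K_3$ we have
\begin{equation}\label{eq:EE}
E\ge\frac\kappa2\,\cE_k,\qquad\text{with equality if }\nabla_\tb\n=0 .
\end{equation}

\begin{theorem}\label{th:main}
Let $\mu=\min\{K_1,K_2,K_3\}/K_3>0$. There is $k_0=k_0(\mu)$ such that, if $K_3/\kappa\ge k_0$, then
\[
E(\Sigma,\n)\ge4\pi^2\sqrt{\kappa(\kappa+K_3)}
\]
for every closed connected oriented surface $\Sigma$ immersed in $\R^3$ and every director $\n$ on $\Sigma$. Equality holds if and only if $\Sigma$ is a torus of revolution with circular section and $R/r=\sqrt{2+K_3/\kappa}$, and $\n$ is tangent to its parallels.
\end{theorem}

To state the general result we need a measure of the distance from the optimal configurations. Given a great circle $T_0$, define on $\R^2/\Gamma$
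\begin{equation}\label{eq:Q}
\n_0(y):=T_0(y/\tau),\qquad\vb:=\n-\n_0,\qquad
\cQ:=\|\nabla\vb\|^2+\tau^{-2}\big(\|\vb\|^2+\|M\|^2\big).
\end{equation}

\begin{theorem}\label{th:ineq}
Let $m\ge3$ and $0<\mu\le1$. There are $k_0,\eta>0$, depending only on $m$ and $\mu$, such that the following holds for every $k\ge k_0$, every torus $\Sigma$ immersed in $\R^m$ and every director $\n$.
\begin{itemize}
\item[(i)] \textup{(Sharp inequality)} $\cE_k(\Sigma,\n)\ge8\pi^2\sqrt{1+k}$.
\item[(ii)] \textup{(Rigidity)} Equality holds if and only if $\Sigma$ is a ring of modulus $\sqrt{1+k}$ and $\n$ is tangent to its parallels.
\item[(iii)] \textup{(Stability)} If $\cE_k(\Sigma,\n)\le(1+\eta)8\pi^2\sqrt{1+k}$, then for some great circle $T_0$
\begin{equation}\label{eq:stab}
\cE_k(\Sigma,\n)-8\pi^2\sqrt{1+k}\ \ge\ \frac{4\pi^2}{\tau}\big(\tau-\sqrt{1+k}\big)^2+\frac{\mu k}4\,\cQ .
\end{equation}
\end{itemize}
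\end{theorem}

Theorem \ref{th:main} follows from Theorem \ref{th:ineq}, \eqref{eq:EE} and \eqref{eq:ring}. We prove Theorem \ref{th:ineq} in Section \ref{sec:min}.

\section{An inequality for closed curves}\label{sec:curves}

In this section all integrals and norms are over $\Sph^1$. The first lemma will be used twice: once along the meridians, and once in the long direction of the torus.

\begin{lemma}\label{le:great}
Let $T_0=\cos x\,\ab+\sin x\,\bb$ be a great circle, and let $\Pi$ be the orthogonal projection onto $\{\ab,\bb\}^\perp$. Suppose that $V\in H^1(\Sph^1;\R^m)$ satisfies
\begin{equation}\label{eq:V}
V\cdot T_0\equiv0,\qquad\int V\cdot AT_0=0\ \text{ for all skew matrices }A,\qquad\int\Pi V=0 .
\end{equation}
Then $\int|V'|^2\ge2\int|V|^2$.
\end{lemma}

\begin{proof}
Write $V=\zeta T_0'+\beta$ with $\beta=\Pi V$. Then $|V|^2=\zeta^2+|\beta|^2$ and $|V'|^2=\zeta'^2+\zeta^2+|\beta'|^2$. By \eqref{eq:V}, $\zeta$ has zero mean and $\beta$ has no Fourier modes of order $0$ or $\pm1$. Hence $\int\zeta'^2\ge\int\zeta^2$ and $\int|\beta'|^2\ge4\int|\beta|^2$.
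\end{proof}

For $T\in H^1(\Sph^1;\Sph^{m-1})$, $\lambda\in H^1(\Sph^1)$ and $\wb\in\R^m$, define
\[
\Psi_\wb(T,\lambda):=\int|T'|^2-\lambda'^2+2(\lambda'+\wb\cdot T)^2 .
\]

\begin{lemma}\label{le:curve}
There is $w_*=w_*(m)>0$ such that, if $|\wb|\le w_*$ and $\int e^\lambda T=0$, then
\[
\Psi_\wb(T,\lambda)\ge2\pi .
\]
If equality holds, then the closed curve with velocity $e^\lambda T$ is a round circle, traversed once.
\end{lemma}

\begin{proof}
\emph{Step 1: the extremal curves.}
Let $\ab,\bb$ be orthonormal and set
\[
\gamma(\vartheta):=\sin\vartheta\,\ab-\cos\vartheta\,\bb,\qquad c:=\big(1+(\wb\cdot\ab)^2+(\wb\cdot\bb)^2\big)^{1/2}.
\]
Let $\vartheta(x)$ solve $\vartheta'=c-\wb\cdot\gamma(\vartheta)$ with $\vartheta(0)=0$. By \eqref{eq:int}, $\vartheta(x+2\pi)=\vartheta(x)+2\pi$. Put
\[
\gamma_*:=\gamma(\vartheta),\qquad T_*:=\cos\vartheta\,\ab+\sin\vartheta\,\bb,\qquad\lambda_*:=\log\vartheta' .
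\]
These maps depend smoothly on $(\ab,\bb,\wb)$, and $T_*$ is a great circle when $\wb=0$. They satisfy
\[
\gamma_*'=e^{\lambda_*}T_*,\qquad T_*'=-\vartheta'\gamma_*,\qquad\lambda_*'=-\wb\cdot T_* .
\]
Since $(\wb\cdot T_*)^2+(\wb\cdot\gamma_*)^2=c^2-1$, we have $|T_*'|^2-\lambda_*'^2=1+2\vartheta'^2-2c\vartheta'$. Moreover $\int\vartheta'=2\pi$ and $\int\vartheta'^2\dd x=\int(c-\wb\cdot\gamma)\dd\vartheta=2\pi c$. Therefore
\[
\Psi_\wb(T_*,\lambda_*)=2\pi .
\]
The vector $\hat\wb:=(\wb\cdot T_*)\gamma_*-(\wb\cdot\gamma_*)T_*$ does not depend on $x$. Differentiating once more, we find
\begin{equation}\label{eq:second}
T_*''=\vartheta'\hat\wb-\vartheta'(\vartheta'-\wb\cdot\gamma_*)T_*,\qquad\lambda_*''=\vartheta'\,\wb\cdot\gamma_* .
\end{equation}

\emph{Step 2: expansion around an extremal curve.}
Let $\int e^\lambda T=0$. Write $T=T_*+u$ and $\lambda=\lambda_*+l$. Adding a constant to $\lambda$, we may assume that $\int l=0$. Set $\varrho^2:=\int|u|^2+|u'|^2+l'^2$, and assume that $|\wb|\le1$ and $\int l'^2\le1$. Since $\int\vartheta'e^l(T_*+u)=0$ and $\int\vartheta'T_*=0$,
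\begin{equation}\label{eq:linclosure}
\int\vartheta'u=-\int\vartheta'\,l\,T_*+O(\varrho^2).
\end{equation}
We integrate by parts, and use \eqref{eq:second}, \eqref{eq:linclosure} and the identities $u\cdot T_*=-|u|^2/2$ and $\hat\wb\cdot T_*=-\wb\cdot\gamma_*$. This gives
\begin{align*}
\int|T'|^2-|T_*'|^2&=\int|u'|^2-\vartheta'(\vartheta'-\wb\cdot\gamma_*)|u|^2-2\vartheta'\,\hat\wb\cdot u\\
&=\int|u'|^2-|u|^2-2\int\vartheta'\,l\,\wb\cdot\gamma_*+O(|\wb|\varrho^2),\\
\int\lambda_*'^2-\lambda'^2&=-\int l'^2+2\int\vartheta'\,l\,\wb\cdot\gamma_* .
\end{align*}
The terms linear in $l$ cancel. Since $\lambda'+\wb\cdot T=l'+\wb\cdot u$, we obtain
\begin{equation}\label{eq:exp}
\Psi_\wb(T,\lambda)-2\pi=\varrho^2-2\int|u|^2+O(|\wb|\varrho^2).
\end{equation}

\emph{Step 3: conclusion.}
Suppose that the lemma is false. Then there are $\wb_j\to0$ and closed curves $(T_j,\lambda_j)$ with $\Psi_{\wb_j}(T_j,\lambda_j)\le2\pi$, none of which is one of the curves of Step 1 (with $\wb=\wb_j$) up to a constant in $\lambda_j$. The inequality
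\[
-\lambda'^2+2(\lambda'+\wb\cdot T)^2\ge\tfrac12\lambda'^2-6|\wb|^2
\]
and \eqref{eq:fenchel} imply $\int\lambda_j'^2\to0$ and $\int|T_j'|^2\to2\pi$. Along a subsequence, $T_j$ converges uniformly and weakly in $H^1$ to a map $T_0$ with zero mean and $\int|T_0'|^2\le2\pi$. By \eqref{eq:fenchel}, $T_0$ is a great circle.

Choose $(\ab_j,\bb_j)$ so that the corresponding $T_*$ is closest to $T_j$ in $L^2$, and define $u_j,l_j,\varrho_j$ as in Step 2. Then $T_*\to T_0$, $u_j\to0$ and $l_j'\to0$ in $L^2$, while $\varrho_j>0$. Along a subsequence, $u_j/\varrho_j$ converges uniformly and weakly in $H^1$ to some $V$ with $\int|V|^2+|V'|^2\le1$.

This $V$ satisfies \eqref{eq:V}. The first condition follows from $u_j\cdot T_*=-|u_j|^2/2$. The second is the limit of the optimality condition for $(\ab_j,\bb_j)$. The third follows by projecting \eqref{eq:linclosure} onto $\{\ab_j,\bb_j\}^\perp$, because the remainder there is in fact $O(\varrho_j\|l_j'\|_{L^2})=o(\varrho_j)$. Lemma \ref{le:great} now gives $\int|V|^2\le1/3$. By \eqref{eq:exp},
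\[
\varrho_j^{-2}\big(\Psi_{\wb_j}(T_j,\lambda_j)-2\pi\big)\to1-2\int|V|^2\ge\frac13,
\]
which is a contradiction.
\end{proof}

\begin{remark}
The quantity $\int|T'|^2-\lambda'^2$ is twice the integral of Ahlfors' Schwarzian derivative of the curve \cite{Ahlfors}, so it is M\"obius invariant. This explains why it takes the same value on all the curves of Step 1.
\end{remark}

\section{Energy minimizers among all tori}\label{sec:min}

\subsection{Estimates on conformally long tori}
In this subsection $T_0$ is an arbitrary great circle, $\n_0,\vb,\cQ$ are as in \eqref{eq:Q}, and $C$ denotes absolute constants. We put $\delta:=1/\tau$ and $\wb:=\partial_y\n_0$. Then
\begin{equation}\label{eq:n0}
|\wb|=\delta,\qquad\wb\cdot\n_0=0,\qquad\wb_y=-\delta^2\n_0,\qquad\n_x=\vb_x,\qquad\n_y=\wb+\vb_y .
\end{equation}
Since $\n_0\cdot\vb=-|\vb|^2/2$, an integration by parts gives
\begin{equation}\label{eq:cross}
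\int_Q|\wb|^2+2\,\wb\cdot\vb_y=\frac{4\pi^2}\tau-\delta^2\|\vb\|^2 .
\end{equation}

We first show that $\cQ$ controls the angle between the director and the conformal frame.

\begin{lemma}\label{le:angle}
There is an absolute constant $\tau_0$ such that, if $\tau\ge\tau_0$, then
\[
\|\nabla\psi\|^2+\|\sin\psi\|^2+\|\lambda_y\|^2\le C\cQ .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dn} and \eqref{eq:n0}, $a_1=\vb_x\cdot\tb$ and $a_2=\vb_y\cdot\tb+\wb\cdot\tb$. We insert these expressions in the first identity of \eqref{eq:hodge}. We then write $\psi_y=\partial_y(\sin\psi\cos\psi)+2\sin^2\!\psi\,\psi_y$ and integrate by parts, to get
\begin{equation}\label{eq:psi}
\|\nabla\psi\|^2\le\|\nabla\vb\|\,\|\nabla\psi\|+\|\sin\psi\|\Big(\|\cos\psi\,\partial_y(\wb\cdot\tb)\|+2\delta\|\nabla\psi\|\Big).
\end{equation}
By \eqref{eq:dn},
\[
\partial_y(\wb\cdot\tb)=-\delta^2\,\n_0\cdot\tb-a_2\,\wb\cdot\n+\wb\cdot(\cos\psi\,M-\sin\psi\,P).
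\]
Here $\n_0\cdot\tb=-\vb\cdot\tb$ and $\wb\cdot\n=\wb\cdot\vb$. Moreover $|\vb|\le2$, $|a_2|\le\delta+|\vb_y|$, and
\[
|\cos\psi\,P|\le|\n_y|+|M|\le\delta+|\vb_y|+|M| .
\]
Hence
\[
|\cos\psi\,\partial_y(\wb\cdot\tb)|\le2\delta^2|\vb|+3\delta|\vb_y|+2\delta|M|+\delta^2|\sin\psi| .
\]
For $\delta\le1$, the $L^2$ norm of the right-hand side is at most $C\cQ^{1/2}+\delta^2\|\sin\psi\|$. By \eqref{eq:sin}, $\|\sin\psi\|\le2\pi(\cQ^{1/2}+\|\nabla\psi\|)$. So \eqref{eq:psi} becomes
\[
\|\nabla\psi\|^2\le C\cQ+C\cQ^{1/2}\|\nabla\psi\|+C\delta\|\nabla\psi\|^2 .
\]
For small $\delta$ this gives the bound on $\nabla\psi$. The other two bounds follow from \eqref{eq:sin} and from $\lambda_y=a_1-\psi_x$.
\end{proof}

Next we compare each of the two terms of $\cE_k$ with its value on a ring. Let $\tau_1:=\max\{\tau_0,1/w_*\}$.

\begin{lemma}\label{le:bend}
If $\tau\ge\tau_1$, then
\begin{equation}\label{eq:bend}
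\int_\Sigma|\B|^2\dvol\ge4\pi^2\Big(\tau+\frac1\tau\Big)+\|M\|^2-C\cQ .
\end{equation}
If $\cQ=0$ and equality holds, then $\Sigma$ is a ring of modulus $\tau$ and $\n$ is tangent to its parallels.
\end{lemma}

\begin{proof}
By \eqref{eq:frame} and \eqref{eq:dn},
\[
|L|^2=|\partial_x\eu|^2-\lambda_y^2,\qquad|M|^2+|P|^2\ge|\n_y|^2-a_2^2 .
\]
By \eqref{eq:hodge} and Lemma \ref{le:angle}, $\|a_2\|^2\le\|\lambda_x\|^2+C\cQ$. By \eqref{eq:cross}, $\|\n_y\|^2\ge4\pi^2/\tau-\cQ$. Therefore \eqref{eq:B} gives
\begin{equation}\label{eq:bend2}
\int_\Sigma|\B|^2\dvol\ge\int_Q\big(|\partial_x\eu|^2-\lambda_x^2\big)+\frac{4\pi^2}\tau+\|M\|^2-C\cQ .
\end{equation}
Let $\sigma(y)$ be the mean of $\cos\psi$ with respect to $x$. Since $\lambda_x=\psi_y-a_2$,
\[
\lambda_x+\sigma\,\wb\cdot\eu=\psi_y-\vb_y\cdot\tb+(\sigma-\cos\psi)\,\wb\cdot\eu+\sin\psi\,\wb\cdot\ev .
\]
Wirtinger's inequality gives $\|\sigma-\cos\psi\|\le\|\psi_x\|$. So, by Lemma \ref{le:angle},
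\[
\|\lambda_x+\sigma\,\wb\cdot\eu\|^2\le C\cQ,
\]
and hence
\begin{equation}\label{eq:bend3}
\int_Q\big(|\partial_x\eu|^2-\lambda_x^2\big)\ge\int_0^{2\pi\tau}\Psi_{\sigma(y)\wb(y)}\big(\eu(\cdot,y),\lambda(\cdot,y)\big)\dd y-C\cQ .
\end{equation}
We have $|\sigma\wb|\le w_*$, and every meridian is closed. By Lemma \ref{le:curve}, the integral on the right is at least $4\pi^2\tau$. This proves \eqref{eq:bend}.

Suppose now that $\cQ=0$ and that equality holds. By \eqref{eq:bend2}, \eqref{eq:bend3} and Lemma \ref{le:curve}, almost every meridian is a round circle, traversed once. By Lemma \ref{le:angle}, $\lambda=\lambda(x)$ and $\n=\n_0=\pm\ev$, with a constant sign. After changing the signs of $\n$ and $T_0$ if necessary, $X_y=e^{\lambda(x)}\n_0(y)$. Thus
\[
X(x,y)=\tau e^{\lambda(x)}\big(\sin(y/\tau)\,\ab-\cos(y/\tau)\,\bb\big)+Z(x).
\]
The condition $X_x\cdot X_y=0$ shows that $Z'$ is orthogonal to $\ab$ and $\bb$. So $X$ is obtained by rotating a round circle, with $\rho=\tau e^\lambda$, and $\oint\rho^{-1}\dd\ell=2\pi/\tau$. Since the meridians are simple, $x_0\in2\pi\Z$, and $X$ covers this ring once.
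\end{proof}

For a map $f$ on $Q$, set
\[
\mathcal A(\nabla f):=\mu|\nabla f|^2+(1-\mu)\,|\sin\psi\,f_x+\cos\psi\,f_y|^2,
\]
so that $F(\n)=\int_Q\mathcal A(\nabla\n)$.

\begin{lemma}\label{le:frank}
If $\tau\ge\tau_1$, then
\[
F(\n)\ge\frac{4\pi^2}\tau+\cH-C\delta\cQ,\qquad\text{where}\quad\cH:=\int_Q\mathcal A(\nabla\vb)-\delta^2|\vb|^2 .
\]
\end{lemma}

\begin{proof}
Expanding the squares with the help of \eqref{eq:n0}, we find
\[
\mathcal A(\nabla\n)=\mathcal A(\nabla\vb)+\big(1-(1-\mu)\sin^2\!\psi\big)\big(|\wb|^2+2\,\wb\cdot\vb_y\big)+2(1-\mu)\sin\psi\cos\psi\;\wb\cdot\vb_x .
\]
The terms containing the factor $\sin\psi$ are bounded by $\delta^2\sin^2\!\psi+C\delta|\sin\psi||\nabla\vb|$. We conclude by \eqref{eq:cross} and Lemma \ref{le:angle}.
\end{proof}

\subsection{Proof of Theorem \ref{th:ineq}}

\begin{proof}
We begin with (iii). Consider any sequence of parameters $k\to\infty$, and of tori with directors such that
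\begin{equation}\label{eq:seq}
\cE_k(\Sigma,\n)\le(8\pi^2+o(1))\sqrt k .
\end{equation}
We omit the index of the sequence, and we pass to subsequences without notice. It suffices to prove that \eqref{eq:stab} eventually holds along a subsequence. Constants may now depend on $m$ and $\mu$.

\medskip
\emph{Step 1: compactness.}
By \eqref{eq:seq} and \eqref{eq:hodge},
\[
\|\nabla\psi\|^2+\|\nabla\lambda\|^2\le\|\nabla\n\|^2\le Ck^{-1/2}.
\]
Applying \eqref{eq:fenchel} on each meridian, we obtain
\begin{equation}\label{eq:rough}
\int_\Sigma|\B|^2\dvol\ge\int_Q|\partial_x\eu|^2-\lambda_y^2+2|M|^2\ge4\pi^2\tau+2\|M\|^2-o(1).
\end{equation}
In particular $\tau\le C\sqrt k$. Put $y=\tau s$, and regard all fields as functions of $(x,s)$ on the fixed square $S:=(0,2\pi)^2$. After a dilation of $\Sigma$ we have $\int_S\lambda=0$. For $f=\n,\lambda,\cos\psi$,
\[
\int_S\tau^2|f_x|^2+|f_s|^2=\tau\|\nabla f\|^2\le C,\qquad\int_S|f_x|^2=\tau^{-1}\|f_x\|^2\to0 .
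\]
So these three functions converge weakly in $H^1(S)$, strongly in $L^2(S)$ and almost everywhere, to functions of $s$ alone. The limits belong to $H^1(\Sph^1)$, because the means with respect to $x$ are $2\pi$-periodic in $s$ and converge uniformly. We denote by $\n_\infty,\lambda_\infty$ the limits of $\n,\lambda$. By Trudinger's inequality, $e^\lambda\to e^{\lambda_\infty}$ in $L^2(S)$.

By \eqref{eq:sin}, $\sin\psi\to0$ in $L^2(S)$. The limit of $\cos\psi$ is thus a continuous function with values $\pm1$. Replacing $\n$ by $-\n$ if necessary, we assume that it equals $1$. Since $\ev=\cos\psi\,\n-\sin\psi\,\tb$, the second condition in \eqref{eq:closure} gives
\[
\int_{\Sph^1}e^{\lambda_\infty}\n_\infty\dd s=0 .
\]

\emph{Step 2: identification of the limit.}
We have
\begin{equation}\label{eq:tauF}
\tau F(\n)=\mu\int_S\big(\tau^2|\n_x|^2+|\n_s|^2\big)+(1-\mu)\int_S|\tau\sin\psi\,\n_x+\cos\psi\,\n_s|^2 .
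\end{equation}
The field $\tau\n_x$ is bounded in $L^2(S)$, and $\sin\psi\to0$ boundedly and almost everywhere. Hence $\tau\sin\psi\,\n_x+\cos\psi\,\n_s$ converges weakly to $\n_\infty'$. By lower semicontinuity and \eqref{eq:fenchel}, each of the two integrals in \eqref{eq:tauF} has lower limit at least
\[
\int_S|\n_\infty'|^2\ge4\pi^2 .
\]
On the other hand, \eqref{eq:seq} and \eqref{eq:rough} give
\[
4\pi^2\frac\tau{\sqrt k}+\frac{\sqrt k}\tau\,\tau F(\n)+\frac{2\|M\|^2}{\sqrt k}\le8\pi^2+o(1).
\]
It follows that
\begin{equation}\label{eq:limits}
\frac\tau{\sqrt k}\to1,\qquad\tau F(\n)\to4\pi^2,\qquad\frac{\|M\|^2}\tau\to0 .
\end{equation}
Consequently equality holds in \eqref{eq:fenchel} for $\n_\infty$, which is therefore a great circle. Since $\mu>0$, it also follows that $\tau\n_x\to0$ and $\n_s\to\n_\infty'$ strongly in $L^2(S)$.

Let $T_0=\cos s\,\ab+\sin s\,\bb$ be a great circle closest to $\n$ in $L^2(S)$, and define $\vb$ and $\cQ$ by \eqref{eq:Q}. Then $T_0\to\n_\infty$ smoothly, and
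\begin{equation}\label{eq:small}
\tau\cQ=\int_S\tau^2|\vb_x|^2+|\vb_s|^2+|\vb|^2+|M|^2\to0 .
\end{equation}
Since $\tau\to\infty$, Lemmas \ref{le:angle}--\ref{le:frank} apply. In particular $\int_S\lambda_s^2=\tau\|\lambda_y\|^2\le C\tau\cQ\to0$, so that $\lambda_\infty=0$.

\medskip
\emph{Step 3: coercivity.}
We claim that
\begin{equation}\label{eq:coerc}
\cH+\delta^2\|M\|^2\ge\Big(\frac\mu3-o(1)\Big)\cQ .
\end{equation}
We may assume that $\cQ>0$. Set $U:=\vb/\sqrt{\tau\cQ}$. By the identity in \eqref{eq:small}, $U$ converges weakly in $H^1(S)$ and strongly in $L^2(S)$ to some $V=V(s)\in H^1(\Sph^1;\R^m)$, with $\int_S|V|^2+|V'|^2\le1$.

We check \eqref{eq:V} for $V$ and the great circle $\n_\infty$. The first condition holds because $U\cdot T_0=-|\vb||U|/2\to0$ in $L^1(S)$. The second is the limit of $\int_S\vb\cdot AT_0=0$, which expresses the optimality of $T_0$. For the third, let $\Pi$ be the projection onto $\{\ab,\bb\}^\perp$. Since $\Pi\n=\Pi\vb$, the closure condition \eqref{eq:closure} gives
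\[
\Big|\int_Se^\lambda\cos\psi\;\Pi U\Big|=\frac1{\sqrt{\tau\cQ}}\Big|\int_Se^\lambda\sin\psi\;\Pi\tb\Big|
\le\frac{C\,\tau^{-1/2}\|\sin\psi\|}{\sqrt{\tau\cQ}}\le\frac C\tau ,
\]
where we used Lemma \ref{le:angle}. As $e^\lambda\cos\psi\to1$ in $L^2(S)$, the third condition follows.

Let $N:=\int_S|V|^2$. By Lemma \ref{le:great}, $\int_S|V'|^2\ge2N$, and hence $N\le1/3$. Since $\mu\le1$,
\[
\frac{\cH+\delta^2\|M\|^2}{\cQ}\ge\mu\Big(1-\int_S|U|^2\Big)+(1-\mu)\int_S|\tau\sin\psi\,U_x+\cos\psi\,U_s|^2-\int_S|U|^2 .
\]
As in Step 2, $\tau\sin\psi\,U_x+\cos\psi\,U_s$ converges weakly to $V'$. So the lower limit of the right-hand side is at least
\[
\mu(1-N)+2(1-\mu)N-N=\mu(1-3N)+N\ge\frac\mu3 .
\]
This proves \eqref{eq:coerc}.

\medskip
\emph{Step 4: conclusion.}
By Lemmas \ref{le:bend} and \ref{le:frank},
\[
\cE_k\ge4\pi^2\Big(\tau+\frac{1+k}\tau\Big)+\|M\|^2+k\cH-C(1+k\delta)\cQ .
\]
By \eqref{eq:limits}, $\|M\|^2\ge k\delta^2\|M\|^2-o(k)\cQ$ and $1+k\delta=o(k)$. Using \eqref{eq:coerc}, we conclude that
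\[
\cE_k\ge4\pi^2\Big(\tau+\frac{1+k}\tau\Big)+k\Big(\frac\mu3-o(1)\Big)\cQ .
\]
This gives \eqref{eq:stab} eventually, and proves (iii).

Statement (i) is an immediate consequence of (iii). For (ii), we enlarge $k_0$ so that $\sqrt{1+k_0}\ge\tau_1$. If equality holds in (i), then \eqref{eq:stab} gives $\tau=\sqrt{1+k}$ and $\cQ=0$. By Lemma \ref{le:frank}, $F(\n)\ge4\pi^2/\tau$, so equality must hold in \eqref{eq:bend}. By Lemma \ref{le:bend}, $\Sigma$ is a ring of modulus $\sqrt{1+k}$ and $\n$ is tangent to its parallels. The converse follows from \eqref{eq:ring}.
\end{proof}

\subsection{Two consequences}
The first is purely geometric.

\begin{corollary}\label{cor:willmore}
For every $m\ge3$ there is $d_0>0$ with the following property. If a torus immersed in $\R^m$ carries a director with $d:=\frac1{4\pi^2}\int_\Sigma|\nabla_s\n|^2\dvol\le d_0$, then
\[
\frac14\int_\Sigma|\operatorname{tr}\B|^2\dvol\ge\pi^2\Big(d+\frac1d\Big).
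\]
Equality holds exactly for the rings of modulus $1/d$, with $\n$ tangent to the parallels.
\end{corollary}

\begin{proof}
We have $d>0$, since no constant vector is everywhere tangent to a closed surface. Apply Theorem \ref{th:ineq} with $\mu=1$ and $k=d^{-2}-1$.
\end{proof}

The second concerns rigid shells. For thin tori, it extends the local minimality result of \cite{SSV} to arbitrary Frank constants and makes it global.

\begin{corollary}
On a ring in $\R^3$ with $R/r\ge\sqrt{2+k_0(\mu)}$, the two unit fields tangent to the parallels are the only minimizers of $W$ among all directors.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} with $\kappa=K_3/(R^2/r^2-2)$.
\end{proof}

\section{Weak order and the intrinsic energy}\label{sec:compare}

In this section $m=3$ and $K_1=K_2=K_3=K$. Then $W(\n)=\frac K2\int_\Sigma|D\n|^2+|\B\n|^2$, where $\B$ is regarded as the shape operator.

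\subsection{The threshold cannot be removed}

\begin{proposition}\label{pr:weak}
For all $K,\kappa>0$,
\[
8\pi\sqrt{\kappa(\kappa+K)}\le\inf E\le4\pi^2\sqrt{\kappa(\kappa+K)} .
\]
The second inequality is strict if $K/\kappa<\sqrt{3/2}-1$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:ring}. For the lower bound,
\[
E\ge\frac12\int_\Sigma(\kappa+K)|\B\n|^2+\kappa|\B\tb|^2\dvol\ge\sqrt{\kappa(\kappa+K)}\int_\Sigma|\det\B|\dvol ,
\]
and the total absolute curvature of a torus is at least $8\pi$ \cite{CL}.

Consider now the ring with $r=1$ and $R=b:=\sqrt{2+K/\kappa}$. Here $\rho=b+\cos\vartheta$, $c_1=1$ and $c_2=\cos\vartheta/\rho$. Tilt the director away from the parallels by the angle $\psi=\varepsilon/\rho$. By \eqref{eq:dn} and \eqref{eq:hodge}, the integral $\int_\Sigma|\nabla_s\n|^2$ changes by
\begin{align*}
\int_\Sigma|\nabla_s\psi|^2+(c_1^2-c_2^2)\sin^2\!\psi\dvol
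&=2\pi\varepsilon^2\int_0^{2\pi}\Big(\frac{1-2\cos^2\vartheta}{\rho^3}+\frac1\rho\Big)\dd\vartheta+O(\varepsilon^4)\\
&=4\pi^2\varepsilon^2\,\frac{b^4-2b^2-\frac12}{(b^2-1)^{5/2}}+O(\varepsilon^4),
\end{align*}
where we used \eqref{eq:int} and \eqref{eq:int2}. This is negative for small $\varepsilon$ when $b^2<1+\sqrt{3/2}$.
\end{proof}

This is the instability of the parallel state on fat tori, which was observed numerically in \cite{SSV} for $R/r<1.51$.

\subsection{Comparison with the intrinsic model}
In the model of \cite{LP}, the term $|\B\n|^2$ is absent and the energy is
\[
E^{in}(\Sigma,\n):=\frac12\int_\Sigma\kappa|\B|^2+K|D\n|^2\dvol .
\]
In this model rings are not optimal for strong order, even among tori of revolution.

\begin{proposition}\label{pr:intr}
Every director on a ring satisfies $E^{in}\ge2\sqrt2\,\pi^2\sqrt{K\kappa}$. The infimum of $E^{in}$ over all tori of revolution and all directors equals $(8\pi+o(1))\sqrt{K\kappa}$ as $K/\kappa\to\infty$. Note that $8\pi<2\sqrt2\,\pi^2$.
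\end{proposition}

\begin{proof}
Let $(\rho,z)$ be the profile of a torus of revolution, parametrized by arclength, with $(\rho',z')=(\cos\varphi,\sin\varphi)$. By \eqref{eq:hodge}, with $\lambda=\log\rho$ up to a constant, and by Appendix A,
\[
\int_\Sigma|D\n|^2\dvol\ge2\pi\oint\frac{\cos^2\varphi}\rho\dd\ell,\qquad
\int_\Sigma|\B|^2\dvol=2\pi\oint\Big(\rho\,\varphi'^2+\frac{\sin^2\varphi}\rho\Big)\dd\ell .
\]
The first relation is an equality when $\n$ is tangent to the parallels. On a ring, the product of the two right-hand sides is
\[
16\pi^4\big(\sqrt{1+\tau^2}-\tau\big)\Big(\tau+\frac1\tau\Big)\ge8\pi^4 ,
\]
and this gives the first claim.

For a general profile, $E^{in}\ge2\pi\sqrt{K\kappa}\oint|\varphi'\cos\varphi|\dd\ell$. Since the profile is closed, $\varphi$ either makes a full turn or covers an interval of length $\pi$ twice. So the last integral is at least $4$.

Conversely, fix $\varepsilon>0$ and take the centrally symmetric convex profile with $\varphi'=(\cos^2\varphi+\varepsilon)^{1/2}$. Place its centre at distance $\sqrt{K/\kappa}$ from the axis, and let $\n$ be tangent to the parallels. As $K/\kappa\to\infty$,
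\[
\frac{E^{in}}{\sqrt{K\kappa}}\to\pi\int_0^{2\pi}\frac{2\cos^2\varphi+\varepsilon}{(\cos^2\varphi+\varepsilon)^{1/2}}\dd\varphi ,
\]
and the right-hand side tends to $8\pi$ as $\varepsilon\to0$.
\end{proof}

As $\varepsilon\to0$, these profiles become elongated in the direction of the axis. Among tori of revolution, the intrinsic energy thus prefers a flat band to a round tube, whereas the energy of Napoli and Vergori selects an exactly circular section among all surfaces. We do not know the minimum of $E^{in}$ without the assumption of symmetry.

\section*{Appendix A. Computations on tori of revolution}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For $0\le h<R$,
\begin{equation}\label{eq:int}
\int_0^{2\pi}\frac{\dd\vartheta}{R+h\cos\vartheta}=\frac{2\pi}{\sqrt{R^2-h^2}},\qquad
\int_0^{2\pi}\frac{h^2\sin^2\vartheta\dd\vartheta}{R+h\cos\vartheta}=2\pi\big(R-\sqrt{R^2-h^2}\big).
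\end{equation}
Differentiating the first formula with respect to $R$, we get
\begin{equation}\label{eq:int2}
\int_0^{2\pi}\frac{\dd\vartheta}{(R+h\cos\vartheta)^2}=\frac{2\pi R}{(R^2-h^2)^{3/2}},\qquad
\int_0^{2\pi}\frac{\dd\vartheta}{(R+h\cos\vartheta)^3}=\frac{\pi(2R^2+h^2)}{(R^2-h^2)^{5/2}} .
\end{equation}

Let $X=(\rho\cos\phi,\rho\sin\phi,z)$, where $(\rho,z)$ is a closed curve in $(0,\infty)\times\R^{m-2}$ parametrized by arclength $\ell$. Then
\[
\mathrm d\textup{Vol}=\rho\dd\ell\dd\phi,\qquad|\B|^2=|(\rho'',z'')|^2+\frac{1-\rho'^2}{\rho^2}.
\]
With $\tau=2\pi/\oint\rho^{-1}\dd\ell$, the coordinates given by $\mathrm dx=\tau\rho^{-1}\dd\ell$ and $y=\tau\phi$ are conformal, and $e^\lambda=\rho/\tau$. The field $\n=(-\sin\phi,\cos\phi,0)$ satisfies $\nabla_\tb\n=0$ and $|\nabla_\n\n|=1/\rho$. Hence $\int_\Sigma|\nabla_\n\n|^2\dvol=4\pi^2/\tau$.

If the profile is a circle of radius $r$, then $\ell=r\vartheta$ and $\rho=R+h\cos\vartheta$, with $0\le h\le r$ and $h<R$. When $m=3$ we have $h=r$. By \eqref{eq:int}, $\tau=\sqrt{R^2-h^2}/r$ and
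\[
\int_\Sigma|\B|^2\dvol=2\pi\int_0^{2\pi}\Big(\frac\rho r+\frac r\rho-\frac{h^2\sin^2\vartheta}{r\rho}\Big)\dd\vartheta
=4\pi^2\Big(\frac Rr+\frac1\tau-\Big(\frac Rr-\tau\Big)\Big).
\]
This proves \eqref{eq:ring}.

\end{document}
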